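\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\po}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ul}{{\mathrm{ul}}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Large-Time Energy of Non-Decaying Solutions]
{Large-Time Energy of Non-Decaying Solutions to the One-Dimensional Isentropic Navier--Stokes Equations}
\author{Claude}
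\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the large-time limit of the mean energy of one-dimensional viscous isentropic gas flows with adiabatic exponent $5/3\le\gamma\le3$, for arbitrary uniformly local $H^1$ data away from vacuum. This gives a necessary and sufficient condition for decay to a constant state, which is met by almost periodic data of any size and any spectrum.
\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

We study how much of its energy a viscous gas on the whole line eventually dissipates, when its initial state is bounded but has no prescribed behavior at infinity. Consider the Cauchy problem
\begin{align}
&\rho_t+(\rho u)_x=0,\quad (\rho u)_t+(\rho u^2+p(\rho))_x=u_{xx},\qquad x\in\R,\ t>0,\label{e1.1}\\
&(\rho,u)(0,x)=(\rho_0,u_0)(x),\qquad x\in\R,\label{e1.2}
\end{align}
where $p(\rho)=\theta^2\rho^\gamma/\gamma$, $\theta=(\gamma-1)/2$ and $\gamma>1$. Other positive values of the viscosity and of the constant in the pressure reduce to these by scaling. The only hypothesis on the data is
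\begin{equation}\label{e1.3}
\rho_0,u_0\in H^1_\ul(\R),\qquad \inf\rho_0>0 .
\end{equation}
Here the norm of a uniformly local space, such as $H^1_\ul$ or $L^q_\ul$, is the supremum of the corresponding norms on intervals of length one.

We write $m=\rho u$ and $U=(\rho,m)$. The mechanical energy, and the energy relative to a constant state $\bar U=(\bar\rho,\bar m)$ with $\bar\rho>0$, are
$$
\eta^*(U)=\frac{m^2}{2\rho}+\frac{p(\rho)}{\gamma-1},\qquad
e(U)=\eta^*(U)-\eta^*(\bar U)-\nabla\eta^*(\bar U)\cdot(U-\bar U).
$$
The function $e$ is strictly convex and vanishes only at $\bar U$. The total energy is in general infinite, so we measure it per unit length. To this end we use the Besicovitch seminorm and the moving averages
$$
N_1(g):=\limsup_{R\to\infty}\frac1{2R}\int_{-R}^R|g(x)|\,dx,\qquad
A_Rg(x):=\frac1R\int_0^Rg(x+h)\,dh .
$$
A function is Besicovitch almost periodic if it is an $N_1$-limit of trigonometric polynomials.

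Solutions are understood in the following sense.

\begin{definition}\label{D:1.1}
A strong solution of \eqref{e1.1}--\eqref{e1.2} is a continuous pair $(\rho,u)$ on $[0,\infty)\times\R$ which satisfies \eqref{e1.2}, solves \eqref{e1.1} in the sense of distributions, and has the following properties for every $T>0$:
\begin{enumerate}
\item[(i)] (No Vacuum) $\inf_{[0,T]\times\R}\rho>0$.
\item[(ii)] (Regularity)
$$
\sup_{0\le t\le T}\|(\rho,u)(t)\|_{H^1_\ul}+\sup_{y\in\R}\int_0^T\!\!\int_y^{y+1}u_{xx}^2\,dx\,dt<\infty .
$$
\end{enumerate}
\end{definition}

By the equations, $\rho_t$ and $u_t$ are then bounded in $L^2((0,T)\times(y,y+1))$, uniformly in $y$. Hence the chain rule applies, and $(\rho,u)$ is bounded and uniformly continuous on $[0,T]\times\R$. Our main result is the following.

\begin{theorem}\label{T:1.1}
For every $\gamma>1$ and all data satisfying \eqref{e1.3}, the problem \eqref{e1.1}--\eqref{e1.2} has a unique strong solution. If $5/3\le\gamma\le3$, then for every constant state $\bar U$ with $\bar\rho>0$ the following two limits exist and agree:
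\begin{equation}\label{e1.4}
\lim_{t\to\infty}N_1\big(e(U(t,\cdot))\big)=\lim_{R\to\infty}N_1\big(e(A_RU_0)\big).
\end{equation}
In particular,
\begin{equation}\label{e1.5}
\lim_{t\to\infty}N_1\big(e(U(t,\cdot))\big)=0
\end{equation}
if and only if
\begin{equation}\label{e1.6}
\lim_{R\to\infty}N_1(A_RU_0-\bar U)=0 .
\end{equation}
\end{theorem}

Thus the flow dissipates precisely the part of the initial energy that is removed by averaging over long intervals.

\begin{remark}\label{R:1.1}
Since $A_Re^{i\xi x}\to0$ uniformly for $\xi\ne0$, condition \eqref{e1.6} holds for all Besicovitch almost periodic data satisfying \eqref{e1.3}, with $\bar U$ the mean value of $U_0$. By the ergodic theorem, it also holds almost surely for stationary ergodic data satisfying \eqref{e1.3}. It is unaffected by perturbations with vanishing seminorm $N_1$. Moreover, convexity gives $|U-\bar U|\le\delta+C_\delta e(U)$ for every $\delta>0$, so \eqref{e1.5} implies $N_1(U(t,\cdot)-\bar U)\to0$.
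\end{remark}

\begin{remark}\label{R:1.2}
The range of exponents includes the monatomic gas, $\gamma=5/3$. We do not prove \eqref{e1.4} for $1<\gamma<5/3$ or for $\gamma>3$. The restriction comes only from Section~\ref{S:3}; see Remark~\ref{R:3.1}.
\end{remark}

The large-data theory of \eqref{e1.1} goes back to Kanel' \cite{Ka}, and that of the heat-conducting gas to Kazhikhov and Shelukhin \cite{KS}. Convergence to equilibrium is classical on bounded intervals, for periodic data, and for $H^1$ perturbations of a constant (see \cite{Ka,AKM}, and \cite{LL} for the full system). In those settings the decay of the gradients implies the decay of the solution. This is not so for general bounded data, because energy may move to ever longer waves.

For hyperbolic and viscous systems, Chen and Frid \cite{CF} derived the decay of periodic solutions from the compactness of their rescalings. Frid \cite{Fr} extended this to almost periodic solutions whose inclusion intervals grow sublinearly in time. For scalar equations that hypothesis was removed by Panov \cite{Pa}, and by Frid and Li \cite{FL} in the degenerate parabolic case. Both rely on $L^1$ contraction, which is not available for \eqref{e1.1}. For inviscid systems, the closest results we know of are the Liouville, trace and decay theorems of Ancona, Marconi and Talamini \cite{AMT,Ta1,Ta2} for bounded solutions of strictly hyperbolic, genuinely nonlinear $2\times2$ systems, and the trace theorem of Golding \cite{Gd} for $\gamma=3$. We use no time-independent pointwise bound on the solution and no time-independent distance from vacuum.

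The proof has two parts. First, the total dissipation per unit length is finite, so it is negligible at late times. This observation is used for scalar equations by Chen and Perthame \cite{CPt}, and in the almost periodic setting in \cite{FL}. By an estimate of Chen and Perepelitsa \cite{CPe}, it implies here that the weak entropies of the Euler equations are almost conserved at late times. Second, we insert these entropies in a two-point interaction functional. Such functionals were used as quantitative div-curl lemmas by Golse \cite{Go}, who treated bounded gas flows away from vacuum, and by Golse and Perthame \cite{GP} for scalar laws. We choose the kernel so that the functional is essentially bounded, while its time derivative controls the \emph{first} power of the distance between any two states, uniformly up to vacuum. Oscillations of wavelength comparable to $t$ would then contribute $\int dt/t=\infty$, so they cannot persist. Much longer waves are frozen by the conservation of mass and momentum.

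The paper is organized as follows. In Section~\ref{S:2} we prove existence and uniqueness, and derive the balance of the weak entropies in the mean. In Section~\ref{S:3} we construct the kernel and prove its coercivity. In Section~\ref{S:4} we prove \eqref{e1.4}.

\section{Existence, uniqueness and entropy balance in the mean}\label{S:2}

In this section $\gamma>1$ is arbitrary. We set
$$
r:=\rho^\theta,\qquad \dd:=u_x^2+r_x^2 .
$$

\begin{proposition}[Existence]\label{P:2.1}
Under \eqref{e1.3} there is a strong solution such that, for every $T>0$ and every bounded interval $I$,
\begin{equation}\label{e2.1}
\int_0^T\!\!\int_I\dd\,dx\,dt\le C_0|I|+C_T .
\end{equation}
The constant $C_0$ depends only on $\gamma$ and the bounds in \eqref{e1.3}, and $C_T$ depends also on $T$.
\end{proposition}

\begin{proof}
Smooth periodic data with positive density have global smooth solutions with positive density (see \cite{Ka,AKM}). We estimate these solutions on $[0,T]$, with constants $C$ that may depend on $T$ but not on the period.

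As in \cite{Ka}, the function $w=u+\rho_x/\rho^2$ satisfies $\rho(w_t+uw_x)+p_x=0$. Adding the energy identities for $u$ and $w$ gives
\begin{equation}\label{e2.2}
\EE_t+\big(u(\EE+2p)-uu_x\big)_x+\dd=0,\qquad
\EE:=\frac{\rho u^2}2+\frac{\rho w^2}2+\frac{2p}{\gamma-1}.
\end{equation}
For $R\ge1$, let $\phi(x)=e^{-|x-y|/R}$ and
$$
Z(t):=\sup_{y\in\R}\Big(\int\phi\,\EE(t)\,dx+\frac12\int_0^t\!\!\int\phi\,\dd\,dx\,d\tau\Big).
$$
Then $Z$ is continuous and $Z(0)\le C_0R$. Suppose that $Z\le2C_0R$ on $[0,t_*]$, where $t_*\le T$. We improve this bound when $R$ is large.

Divide the line into consecutive intervals $I_j(t)$ of unit mass, transported by the flow. Let $\EE_j$ and $\dd_j$ be the integrals of $\EE$ and $\dd$ over $I_j$. As long as all $|I_j|\le R$ we have $\EE_j\le CR$, so the centers of mass $x_j=\int_{I_j}x\rho\,dx$ satisfy
$$
|\dot x_j|=\Big|\int_{I_j}\rho u\,dx\Big|\le(2\EE_j)^{1/2}\le C\sqrt R .
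$$
Since $|I_j|\le x_{j+1}-x_{j-1}$, a continuity argument shows that, for large $R$,
$$
|I_j(t)|\le l:=C\sqrt R<R\qquad\text{on }[0,t_*].
$$
Comparing $u$ with its mass average, we get $|u|\le(2\EE_j)^{1/2}+(l\dd_j)^{1/2}$ on $I_j$. The weight $\phi$ varies by a bounded factor on each $I_j$. With $\Delta=\int\phi\,\dd\,dx$, summation in $j$ and the Cauchy--Schwarz inequality therefore give
$$
\frac1R\int\phi|u|\EE\,dx\le C\sqrt R+C(l\Delta)^{1/2},\qquad
\frac1R\int\phi|uu_x|\,dx\le C\Big(\frac{l\Delta}R\Big)^{1/2}+\frac{Cl\Delta}R .
$$
Since $|\phi'|\le\phi/R$ and $p\le C\EE$, it follows from \eqref{e2.2} that, for large $R$,
$$
\frac d{dt}\int\phi\,\EE\,dx+\frac\Delta2\le C\sqrt R .
$$
Hence $Z\le C_0R+CT\sqrt R<2C_0R$ on $[0,t_*]$. We fix such an $R$ and conclude that $Z\le2C_0R$ on $[0,T]$.

In particular $\rho^{-3/2}\rho_x=\sqrt\rho\,(w-u)$ is bounded in $L^2_\ul$. Each $I_j$ contains a point where $\rho\ge1/l$, so $\rho^{-1/2}\le C$. Next, $r$ and $r_x=\theta\rho^{\gamma/2}\rho^{-3/2}\rho_x$ are bounded in $L^1_\ul$, so $\rho\le C$. Thus $\rho$ is bounded in $H^1_\ul$ and $u$ in $L^2_\ul$.

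Now take $\phi=e^{-|x-y|}$. Multiplying $u_t=u_{xx}/\rho-uu_x-p_x/\rho$ by $-(\phi u_x)_x$ yields, for some $c>0$,
$$
\frac d{dt}\int\phi u_x^2\,dx+c\int\phi u_{xx}^2\,dx\le C\int\phi\big((1+u^2)u_x^2+\rho_x^2\big)\,dx .
$$
On a unit interval $J$, interpolation and the $L^2_\ul$ bound give
$$
\int_J(1+u^2)u_x^2\,dx\le C\big(1+\|u_{xx}\|_{L^2(J)}\big)^{3/2}.
$$
This term can be absorbed, and we obtain the bounds in Definition~\ref{D:1.1}. Testing \eqref{e2.2} with a cutoff that equals one on $I$ and vanishes at distance one from $I$ gives \eqref{e2.1}, after enlarging $C_0$.

General data are locally uniform limits of smooth periodic data that satisfy \eqref{e1.3} uniformly. By the Arzel\`a--Ascoli theorem, a subsequence of the solutions converges locally uniformly. The estimates pass to the limit by weak lower semicontinuity.
\end{proof}

\begin{lemma}[Uniqueness]\label{L:2.1}
Two strong solutions with the same data coincide.
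\end{lemma}

\begin{proof}
Let $\sigma=\rho-\tilde\rho$ and $v=u-\tilde u$ be the differences, and let $\Pi'(\rho)=p'(\rho)/\rho$. Then
\begin{align*}
\sigma_t&=-(u\sigma+\tilde\rho v)_x,\\
v_t&=\frac{v_{xx}}\rho+\Big(\frac1\rho-\frac1{\tilde\rho}\Big)\tilde u_{xx}-\Big(\frac{u+\tilde u}2\,v+\Pi(\rho)-\Pi(\tilde\rho)\Big)_x .
\end{align*}
With $\phi=e^{-|x-y|}$ we obtain, on $[0,T]$,
\begin{multline*}
\frac d{dt}\int\phi(\sigma^2+v^2)\,dx+c\int\phi v_x^2\,dx\\
\le C\int\phi\Big((1+|u_x|)\sigma^2+(1+\rho_x^2+\tilde\rho_x^2)v^2+|\sigma v\tilde u_{xx}|\Big)\,dx .
\end{multline*}
On $J_n=(n,n+1)$ we use $\|v\|_{L^\infty}^2\le C\|v\|_{L^2}\|v\|_{H^1}$ and Young's inequality. This gives
$$
\frac d{dt}\int\phi(\sigma^2+v^2)\,dx\le C\sum_n\phi(n)\beta_n(t)\int_{J_n}(\sigma^2+v^2)\,dx,
$$
where $\beta_n=(1+\|u\|_{H^2(J_n)}+\|\tilde u\|_{H^2(J_n)})^{4/3}$. The integral of $\beta_n$ over a time interval of length $\tau\le1$ is at most $C\tau^{1/3}$, uniformly in $n$. Hence the bounded function $Y(t)=\sup_y\int\phi(\sigma^2+v^2)\,dx$ satisfies
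$$
\sup_{[t,t+\tau]}Y\le Y(t)+C\tau^{1/3}\sup_{[t,t+\tau]}Y .
$$
Taking $\tau$ small and iterating, we get $Y\equiv0$.
\end{proof}

We next recall the weak entropy pairs of the isentropic Euler equations (see \cite{LPT}). Let
$$
\lambda=\frac{1-\theta}{2\theta},\qquad \chi(s;U)=c_\lambda\big(r^2-(s-u)^2\big)_+^\lambda ,
$$
where $c_\lambda$ makes $d\mu(z)=c_\lambda(1-z^2)^\lambda\,dz$ a probability measure on $(-1,1)$. When $\lambda=0$, $\chi$ is $c_\lambda$ times the indicator function of $(u-r,u+r)$. For $\psi\in C^2(\R)$, real or complex, the functions
\begin{equation}\label{e2.3}
\begin{aligned}
\eta^\psi(U)&=\int\psi(s)\chi(s;U)\,ds=\rho\int\psi(u+rz)\,d\mu(z),\\
q^\psi(U)&=\rho\int(u+\theta rz)\psi(u+rz)\,d\mu(z)
\end{aligned}
\end{equation}
form an entropy pair. The choices $\psi=1$, $s$, $s^2/2$ give $\rho$, $m$, $\eta^*$. Since $\po_m\eta^\psi=\int\psi'(u+rz)\,d\mu$, a strong solution satisfies, as in \cite{CPe},
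\begin{equation}\label{e2.4}
\po_t\eta^\psi+\po_x(q^\psi-F^\psi)=G^\psi,
\end{equation}
where
$$
F^\psi=u_x\int\psi'(u+rz)\,d\mu,\qquad G^\psi=-u_x\int\psi''(u+rz)(u_x+zr_x)\,d\mu .
$$
In particular,
\begin{equation}\label{e2.5}
|F^\psi|\le\|\psi'\|_\infty|u_x|,\qquad |G^\psi|\le2\|\psi''\|_\infty\,\dd .
\end{equation}

Our data need not have a mean value, so we work with generalized means. Let $\MM$ be the set of weak-$*$ cluster points, as $R\to\infty$, of the functionals $g\mapsto(2R)^{-1}\int_{-R}^Rg\,dx$ on $L^1_\ul$. This set is nonempty and weak-$*$ compact, and
\begin{equation}\label{e2.6}
N_1(g)=\max_{M\in\MM}M(|g|).
\end{equation}
Each $M\in\MM$ is positive and has $M(1)=1$, so it obeys H\"older's inequality. Also, $M(g)=0$ whenever $\int_{-R}^Rg\,dx$ is bounded in $R$. Hence $M$ is translation invariant, and $M(g_x)=0$ if $g,g_x\in L^1_\ul$. Finally, $M$ commutes with integration in a parameter over a compact interval if the integrand is bounded and jointly uniformly continuous. Expressions that contain derivatives of the solution will always be integrated in time before $M$ is applied.

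\begin{lemma}\label{L:2.2}
Let $M\in\MM$ and $D(t):=\sup_{T>t}M\big(\int_t^T\dd\,d\tau\big)$. Then:
\begin{enumerate}
\item[(i)] $D(0)\le C_0$, and $D(t)\to0$ as $t\to\infty$.
\item[(ii)] $M(e(U(t)))$ is nonincreasing, and $M(\rho+\rho^\gamma+\rho u^2)(t)\le C$.
\item[(iii)] $|M(\eta^\psi(t))-M(\eta^\psi(t_0))|\le2\|\psi''\|_\infty D(t_0)$ for $t\ge t_0$.
\item[(iv)] $M(|A_RU(t)-A_RU_0|)\le C(1+t)/R$.
\end{enumerate}
Here $C$ is independent of $t$, $R$ and $M$.
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{e2.1} and the additivity of the time integral. Integrating \eqref{e2.4} in time and applying $M$, we get
$$
M(\eta^\psi(t))-M(\eta^\psi(t_0))=M\Big(\int_{t_0}^tG^\psi\,d\tau\Big).
$$
This gives (iii). It also gives (ii), because $G^\psi=0$ for $\psi=1,s$ and $G^\psi=-u_x^2$ for $\psi=s^2/2$. For (iv), let $J=\int_0^t(m,\rho u^2+p-u_x)\,d\tau$. Then $A_R(U(t)-U_0)=(J-J(\cdot+R))/R$, and $M(|J|)\le C(1+t)$ by (i) and (ii).
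\end{proof}

\section{A coercive form on pairs of states}\label{S:3}

From now on $5/3\le\gamma\le3$, that is, $0\le\lambda\le1$. Note that $2\lambda+1=1/\theta$ and $\rho=r^{2\lambda+1}$. In this section the constants depend only on $\gamma$.

Let $(\eta_k,q_k)$ be the pair \eqref{e2.3} with $\psi(s)=e^{iks}$, $k>0$. Then
\begin{equation}\label{e3.1}
\eta_k=\rho e^{iku}j(kr),\qquad q_k=(1-\theta)u\eta_k-i\theta\,\po_k\eta_k ,
\end{equation}
where, with $\nu=\lambda+\frac12$,
$$
j(y)=\int e^{iyz}\,d\mu(z)=\Gamma(\nu+1)(2/y)^\nu J_\nu(y).
$$
The asymptotics of the Bessel functions give $|j(y)|+|j'(y)|\le C(1+y)^{-\lambda-1}$. We choose $\kappa>0$ so that $\kappa\int_0^\infty y^{2\lambda}j(y)^2\,dy=1$. By scaling,
\begin{equation}\label{e3.2}
\kappa\int_0^\infty k^{2\lambda}|\eta_k|^2\,dk=\rho,\qquad
\int_0^\infty k^{2\lambda}|q_k|^2\,dk\le C\rho(u^2+r^2),
\end{equation}
and
\begin{equation}\label{e3.3}
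\int_0^\infty k^{2\lambda+1-\alpha}|\eta_k|^2\,dk=C_\alpha r^{2\lambda+\alpha},\qquad 0<\alpha\le1 .
\end{equation}

For two states $U_1,U_2$ with positive densities we put $v=u_2-u_1$, $\chi_i=\chi(\cdot\,;U_i)$, and
$$
\Phi(U_1,U_2):=\kappa\int_0^\infty k^{2\lambda}|\eta_k(U_1)-\eta_k(U_2)|^2\,dk .
$$
Up to a constant, this is the square of the $\dot H^\lambda(\R)$ norm of $\chi_1-\chi_2$. For fixed densities it is a bounded, even, continuous function of $v$, which we denote by $\Phi(v)$.

\begin{lemma}\label{L:3.1}
The function $\Phi(v)$ is locally absolutely continuous, and for a.e.\ $v>0$
\begin{equation}\label{e3.4}
v\Phi'(v)\le\Phi(v),\qquad \Phi'(v)\le\theta^{-1}(r_1r_2)^\lambda .
\end{equation}
There is $c_*>0$ such that $\Phi'(v)\ge0$ for a.e.\ $0<v<c_*(r_1+r_2)$. If $\lambda=0$, then $\Phi'(v)\ge0$ for a.e.\ $v>0$. Moreover,
\begin{equation}\label{e3.5}
\|\chi_1-\chi_2\|_{L^1(\R)}\le2\Phi(U_1,U_2).
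\end{equation}
\end{lemma}

\begin{proof}
By symmetry we may assume $v\ge0$ and $\delta:=r_1-r_2\ge0$. We use two classical formulas \cite[\S\S13.42, 13.46]{Wa}. The first is the Weber--Schafheitlin integral
$$
\int_0^\infty J_\nu(r_1k)J_\nu(r_2k)\,\frac{dk}k=\frac1{2\nu}\Big(\frac{r_2}{r_1}\Big)^\nu .
$$
The second is a case of Macdonald's integral:
$$
\int_0^\infty J_\nu(r_1k)J_\nu(r_2k)\sin(kv)\,dk=
\begin{cases}
0,&0<v<\delta,\\[2pt]
\dfrac{P_\lambda(1-2\xi)}{2\sqrt{r_1r_2}},&\delta<v<r_1+r_2,
\end{cases}
$$
where $P_\lambda$ is the Legendre function and $\xi=(v^2-\delta^2)/(4r_1r_2)$. The first formula and the normalization \eqref{e3.2} give
$$
\Phi(v)=\rho_1+\rho_2-4\nu(r_1r_2)^\nu\int_0^\infty J_\nu(r_1k)J_\nu(r_2k)\cos(kv)\,\frac{dk}k,
\qquad \Phi(0)=\rho_1-\rho_2 .
$$
By the Bessel asymptotics, the differentiated integral converges locally uniformly for $v>0$ different from $\delta$ and $r_1+r_2$. Therefore
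\begin{equation}\label{e3.6}
\begin{aligned}
\Phi(v)&=\rho_1-\rho_2&&\text{for }0\le v\le\delta,\\
\Phi'(v)&=\theta^{-1}(r_1r_2)^\lambda P_\lambda(1-2\xi)&&\text{for }\delta<v<r_1+r_2 .
\end{aligned}
\end{equation}
For $v>r_1+r_2$ the supports of $\chi_1$ and $\chi_2$ are disjoint, and so
\begin{equation}\label{e3.7}
\Phi(v)=\rho_1+\rho_2+C_\lambda\iint\frac{\chi_1(s)\chi_2(s')}{|s-s'|^{1+2\lambda}}\,ds\,ds',\qquad C_\lambda\ge0 .
\end{equation}
For $0<\lambda<1$ this follows from the Gagliardo formula for the $\dot H^\lambda$ norm. For $\lambda=0,1$ the norm is local and $C_\lambda=0$. Thus $\Phi\ge\rho_1+\rho_2$ and $\Phi'\le0$ in this range, and \eqref{e3.4} holds there.

Since $0\le\lambda\le1$, every nonconstant term of the series
$$
P_\lambda(1-2\xi)={}_2F_1(-\lambda,\lambda+1;1;\xi),\qquad 0\le\xi<1,
$$
has a nonpositive coefficient. Hence $\Phi$ is concave on $[\delta,r_1+r_2]$, with $\Phi'\le\theta^{-1}(r_1r_2)^\lambda$. Being continuous, piecewise $C^1$ and piecewise monotone, $\Phi$ is locally absolutely continuous.

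For $r_2\le s\le r_1$ we have $s(r_1+r_2-s)\ge r_1r_2$. By the inequality of arithmetic and geometric means,
$$
\Phi(\delta)=\frac1{2\theta}\int_{r_2}^{r_1}\big(s^{2\lambda}+(r_1+r_2-s)^{2\lambda}\big)\,ds\ge\frac\delta\theta(r_1r_2)^\lambda .
$$
For $\delta<v<r_1+r_2$, concavity now gives
$$
\Phi(v)\ge\Phi(\delta)+(v-\delta)\Phi'(v)\ge v\Phi'(v),
$$
which completes the proof of \eqref{e3.4}.

Choose $c_*\in(0,1)$ so that $P_\lambda(1-2\xi)\ge0$ for $0\le\xi\le c_*^2$. If $\xi>c_*^2$, then $v^2=\delta^2+4\xi r_1r_2\ge c_*^2(r_1+r_2)^2$. This proves the first assertion on the sign of $\Phi'$. The second follows from $P_0\equiv1$ and \eqref{e3.7}.

Finally, \eqref{e3.6}, \eqref{e3.7} and concavity imply
$$
\Phi(v)\ge\rho_1-\rho_2+2\rho_2\min\Big\{1,\frac{(v-\delta)_+}{2r_2}\Big\}.
$$
The translate of $\chi_2$ by $(v-\delta)_+$ to the left lies below $\chi_1$. Also, $\chi_2$ is unimodal, with maximum $c_\lambda\rho_2/r_2\le\rho_2/r_2$. Consequently,
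$$
\|\chi_1-\chi_2\|_{L^1}=\rho_1-\rho_2+2\int(\chi_2-\chi_1)_+\,ds
\le\rho_1-\rho_2+2\rho_2\min\Big\{1,\frac{(v-\delta)_+}{r_2}\Big\},
$$
and \eqref{e3.5} follows.
\end{proof}

In order to use \eqref{e2.5} we must cut off large values of $k$. For $0<\ve<1$ let
$$
a(k)=\kappa\,k^{2\lambda+1}e^{-\ve^2k^2/2},
$$
and define
\begin{align*}
H_\ve(U_1,U_2)&=\int_0^\infty a(k)\Im\big(\overline{\eta_k(U_1)}\,\eta_k(U_2)\big)\,dk,\\
Q_\ve(U_1,U_2)&=\int_0^\infty a(k)\Im\big(\overline{\eta_k(U_1)}\,q_k(U_2)-\overline{q_k(U_1)}\,\eta_k(U_2)\big)\,dk,\\
B_\ve(U_1,U_2)&=Q_\ve(U_1,U_1)+Q_\ve(U_2,U_2)-2Q_\ve(U_1,U_2).
\end{align*}
The function $H_\ve$ will be the density of the interaction functional, and $B_\ve$ that of its time derivative.

\begin{proposition}[Coercivity]\label{P:3.1}
There is a constant $C_1$ such that
$$
\tilde B_\ve:=B_\ve+C_1\sqrt\ve\,(1+\rho_1+\rho_2)
$$
satisfies, for all pairs of states and all $0<\ve<1$,
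\begin{align}
\tilde B_\ve&\ge\frac\theta2\|\chi_1-\chi_2\|_{L^1},\label{e3.8}\\
|H_\ve|&\le C\ve^{-1/8}(1+\rho_1+\rho_2),\label{e3.9}\\
|H_\ve|&\le C(1+\rho_1+\rho_2)+C\ve^{-1/4}\tilde B_\ve .\label{e3.10}
\end{align}
\end{proposition}

\begin{proof}
Write $\zeta_k=\overline{\eta_k(U_1)}\eta_k(U_2)=\rho_1\rho_2j(kr_1)j(kr_2)e^{ikv}$. By \eqref{e3.1},
$$
\overline{\eta_k(U_1)}\,q_k(U_2)-\overline{q_k(U_1)}\,\eta_k(U_2)=(1-\theta)v\zeta_k-i\theta\,\po_k\zeta_k .
$$
Integrating by parts in $k$, we find
\begin{equation}\label{e3.11}
Q_\ve=(1-\theta)vH_\ve+\theta\int_0^\infty a'(k)\Re\zeta_k\,dk,
\end{equation}
and therefore
\begin{equation}\label{e3.12}
B_\ve=\theta\int_0^\infty a'(k)|\eta_k(U_1)-\eta_k(U_2)|^2\,dk-2(1-\theta)vH_\ve .
\end{equation}
Here $\theta a'(k)=\kappa k^{2\lambda}(1-\theta\ve^2k^2)e^{-\ve^2k^2/2}$.

Let $g$ be the centered Gaussian density of variance $\ve^2$ in the variable $v$. Then $2H_\ve=g*\Phi'$. Since $vg=-\ve^2g'$, we have
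\begin{equation}\label{e3.13}
2vH_\ve=g*(v\Phi')-\ve^2(g*\Phi)'' .
\end{equation}
Consider the three quantities
$$
\theta\int_0^\infty a'|\eta_k(U_1)-\eta_k(U_2)|^2\,dk-\Phi,\qquad g*\Phi-\Phi,\qquad \ve^2(g*\Phi)'' .
$$
Each is an integral in $k$ that carries a factor bounded by $C\min\{1,\ve^2k^2\}\le C(\ve k)^{1/2}$. By \eqref{e3.3} with $\alpha=1/2$, each is at most, in absolute value,
$$
C\sqrt\ve\int_0^\infty k^{2\lambda+1/2}\big(|\eta_k(U_1)|^2+|\eta_k(U_2)|^2\big)\,dk\le C\sqrt\ve\,(1+\rho_1+\rho_2).
$$
Let $\Sigma(v)=\max\{0,-\Phi'(|v|)\}$. By \eqref{e3.4} and $\Phi\ge0$, we have $v\Phi'\le\Phi-|v|\Sigma$ almost everywhere on $\R$. Inserting this in \eqref{e3.12} and \eqref{e3.13}, and using $\theta\le1$, we obtain for a suitable $C_1$
\begin{equation}\label{e3.14}
\tilde B_\ve\ge\theta\Phi+(1-\theta)\,g*(|v|\Sigma).
\end{equation}
Together with \eqref{e3.5}, this proves \eqref{e3.8}.

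Since $e^{-\ve^2k^2/2}\le C(\ve k)^{-\alpha}$, formula \eqref{e3.3} gives
\begin{equation}\label{e3.15}
|H_\ve|\le C_\alpha\,\ve^{-\alpha}(r_1+r_2)^{2\lambda+\alpha},\qquad 0<\alpha\le1 .
\end{equation}
The choice $\alpha=1/8$ yields \eqref{e3.9}.

For \eqref{e3.10}, observe that $2|H_\ve|\le\theta^{-1}(r_1r_2)^\lambda+g*\Sigma$ by \eqref{e3.4}. If $\lambda=0$, then $\Sigma=0$ and we are done. Let $\lambda>0$, so that $\theta<1$. If $r_1+r_2\ge\ve^{1/4}$, Lemma~\ref{L:3.1} gives $\Sigma\le c_*^{-1}\ve^{-1/4}|v|\Sigma$, and we apply \eqref{e3.14}. If $r_1+r_2<\ve^{1/4}$, then \eqref{e3.15} with $\alpha=2\lambda/3$ gives $|H_\ve|\le C$.
\end{proof}

\begin{remark}\label{R:3.1}
Without the cutoff, the form \eqref{e3.12} is $\Phi-(1-\theta)v\Phi'$. It is not positive for every $\gamma>1$. For $\gamma=7/5$ and $r_1=r_2=1$, formulas \eqref{e3.6} and \eqref{e3.7} show that it tends to $-6$ as $v\uparrow2$. For $\gamma>3$ the obstacle is different: the factor $(r_1r_2)^\lambda$ in $\Phi'$ is unbounded near vacuum.
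\end{remark}

\section{Proof of the large-time formula}\label{S:4}

We fix $M\in\MM$ until the last step. Constants may now depend on the data, but not on time. We write $f^h(t,x)=f(t,x+h)$. For a length $\ell\ge1$ and a continuous function $F$ of two states, we set
\begin{align*}
\la F\ra_\ell(\tau)&:=\frac1\ell\int_0^\ell M\big(F(U,U^h)(\tau\ell,\cdot)\big)\,dh,\\
X_\ell(\tau)&:=\frac2\ell\int_0^\ell\Big(1-\frac h\ell\Big)M\big(H_\ve(U,U^h)(\tau\ell,\cdot)\big)\,dh .
\end{align*}

\begin{lemma}[Interaction identity]\label{L:4.1}
Fix $\ve\in(0,1)$ and $S>1$. As $\ell\to\infty$,
\begin{equation}\label{e4.1}
X_\ell(\tau_2)-X_\ell(\tau_1)-\int_{\tau_1}^{\tau_2}\la B_\ve\ra_\ell\,d\tau\longrightarrow0,
\end{equation}
uniformly for $1\le\tau_1\le\tau_2\le S$.
\end{lemma}

\begin{proof}
In this proof $C$ may depend on $\ve$ and $S$. Let $F_k$ and $G_k$ be the terms in \eqref{e2.4} for $\psi=e^{iks}$, and let $f_k=q_k-F_k$. Then
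$$
\po_t(\bar\eta_k\eta_k^h)+\po_x(\bar f_k\eta_k^h)+\po_h(\bar\eta_kf_k^h-\bar f_k\eta_k^h)=\bar G_k\eta_k^h+\bar\eta_kG_k^h .
$$
We multiply by $a(k)(1-h/\ell)$, take imaginary parts, and integrate over $k>0$, $0<h<\ell$ and $t_1<t<t_2$, where $t_i=\tau_i\ell$. After an integration by parts in $h$, we get an identity between functions of $x$,
\begin{equation}\label{e4.2}
P+\po_xY=Z_1+Z_2 .
\end{equation}
The main term is
\begin{multline*}
P=\Big[\int_0^\ell\Big(1-\frac h\ell\Big)H_\ve(U,U^h)\,dh\Big]_{t_1}^{t_2}\\
-\frac1\ell\int_{t_1}^{t_2}\!\!\int_0^\ell\big(Q_\ve(U,U)-Q_\ve(U,U^h)\big)\,dh\,dt .
\end{multline*}
By translation invariance, $2M(P)/\ell$ is the left side of \eqref{e4.1}. The term $Z_1$ collects the contributions of $F_k$ under $\po_h$, and $Z_2$ those of $G_k$. By \eqref{e2.5}, \eqref{e3.2} and the Cauchy--Schwarz inequality in $k$,
\begin{align*}
|Y|&\le C\int_{t_1}^{t_2}\!\!\int_0^\ell\sqrt{\rho^h}\,\big(\sqrt\rho\,(|u|+r)+|u_x|\big)\,dh\,dt,\\
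|Z_1|&\le\frac C\ell\int_{t_1}^{t_2}\!\!\int_0^\ell\big(\sqrt\rho+\sqrt{\rho^h}\big)\big(|u_x|+|u_x^h|\big)\,dh\,dt,\\
|Z_2|&\le C\int_{t_1}^{t_2}\!\!\int_0^\ell\big(\sqrt{\rho^h}\,\dd+\sqrt\rho\,\dd^h\big)\,dh\,dt .
\end{align*}
Lemma~\ref{L:2.2} gives
\begin{equation}\label{e4.3}
M(|Y|)\le C\ell^2,\qquad M(|Z_1|)\le C\sqrt\ell .
\end{equation}

To estimate $Z_2$ we discount the regions that carry too much mass. Let $b\ge S$, $L=b\ell$, $\phi_L(x)=e^{-|x|/L}/(2L)$, and
$$
W(x)=\sup_{0\le t\le S\ell}(\phi_L*\rho(t))(x),\qquad \omega=\min\{1,b/W\}.
$$
Then $|W'|\le W/L$, so $|\omega'|\le\omega/L$. The conservation of mass gives
$$
W\le\phi_L*\Big(\rho_0+\frac1L\int_0^{S\ell}|m|\,dt\Big).
$$
Hence $M(W)\le C$, and
\begin{equation}\label{e4.4}
M(1-\omega)\le M(W)/b\le C/b .
\end{equation}
For $t\le S\ell$ we have $\omega(x)\int_{-\ell}^\ell\rho(t,x+h)\,dh\le CL\,\omega W\le Cb^2\ell$. Since $\omega\le1$, it follows that
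$$
\omega(x)\int_{-\ell}^\ell\sqrt{\rho(t,x+h)}\,dh\le Cb\ell .
$$
We apply this directly to the first term in the bound for $Z_2$. In the second term we first replace $x$ by $x-h$, which changes the integral over $(-R,R)$ by an amount bounded in $R$, and then use $\omega(x-h)\le C\omega(x)$. As $t_1\ge\ell$, we obtain
\begin{equation}\label{e4.5}
M(\omega|Z_2|)\le Cb\ell\,D(\ell).
\end{equation}
Multiplying \eqref{e4.2} by $\omega$ and using \eqref{e4.3} and \eqref{e4.5}, we get
$$
|M(\omega P)|=|M(\omega'Y+\omega Z_1+\omega Z_2)|\le C\big(\ell/b+\sqrt\ell+b\ell D(\ell)\big).
$$

It remains to remove the weight. By \eqref{e3.2} and \eqref{e3.11},
$$
|H_\ve|+|Q_\ve|\le C\sqrt{\rho_1\rho_2}\,(1+|u_1|+|u_2|).
$$
By Lemma~\ref{L:2.2}(ii), H\"older's inequality and \eqref{e4.4}, we have for all $t$ and $h$
$$
M\big((1-\omega)\sqrt{\rho\rho^h}\,(1+|u|+|u^h|)\big)\le C\,M\big((1-\omega)(\rho+\rho^h)\big)^{1/2}\le Cb^{-\theta/\gamma}.
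$$
Thus $|M((1-\omega)P)|\le C\ell b^{-\theta/\gamma}$, and altogether
$$
|M(P)|/\ell\le C\big(b^{-1}+b^{-\theta/\gamma}+\ell^{-1/2}+bD(\ell)\big).
$$
We let $\ell\to\infty$ and then $b\to\infty$.
\end{proof}

We can now compare the solution with the averages of its data.

\begin{lemma}\label{L:4.2}
There are sequences $t_n\to\infty$ and $R_n\to\infty$ such that
\begin{equation}\label{e4.6}
M\big(|U(t_n)-A_{R_n}U_0|\big)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
For an integer $n\ge16$, take $\ve=n^{-8}$ and $S=n^4$. Choose $\ell\ge1$ so large that the left side of \eqref{e4.1} is at most one in absolute value. Let $\beta=\la\tilde B_\ve\ra_\ell$, a nonnegative continuous function of $\tau$. Below, $C$ is independent of $n$ and $\ell$. Since $S\sqrt\ve=1$, we have
\begin{equation}\label{e4.7}
\int_{\tau_1}^{\tau_2}\beta\,d\tau\le|X_\ell(\tau_1)|+|X_\ell(\tau_2)|+C,\qquad 1\le\tau_1\le\tau_2\le n^4 .
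\end{equation}
By \eqref{e3.9} and \eqref{e3.10},
$$
|X_\ell(\tau)|\le Cn,\qquad |X_\ell(\tau)|\le C+Cn^2\beta(\tau).
$$
The first bound and \eqref{e4.7} give $\int_1^{n^4}\beta\,d\tau\le Cn$. Hence there are $\tau_1\in[n^3,2n^3]$ and $\tau_2\in[n^4/2,n^4]$ at which $\beta\le Cn^{-2}$. At these times the second bound gives $|X_\ell|\le C$. Using \eqref{e4.7} again, we get
$$
\int_{2n^3}^{n^4/2}\beta\,d\tau\le C .
$$
The integral of $1/\tau$ over this interval is $\log(n/4)\ge\frac12\log n$. So there is $\tau_*\in[2n^3,n^4/2]$ with
\begin{equation}\label{e4.8}
\tau_*\beta(\tau_*)\le C/\log n .
\end{equation}

Set $t_n=\tau_*\ell$, $R_n=t_n\sqrt{\log n}$, and
$$
V(h)=M\big(\|\chi(\cdot\,;U^h(t_n))-\chi(\cdot\,;U(t_n))\|_{L^1}\big).
$$
The function $V$ is even and subadditive, and \eqref{e3.8} gives $\ell^{-1}\int_0^\ell V\,dh\le C\beta(\tau_*)$. Averaging $V(h)\le V(h')+V(h-h')$ over $h'\in(0,\ell)$, we see that $V(h)\le C\beta(\tau_*)$ for $0\le h\le\ell$. By subadditivity and \eqref{e4.8},
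$$
\sup_{0\le h\le R_n}V(h)\le C\,\frac{R_n}\ell\,\beta(\tau_*)\le\frac C{\sqrt{\log n}} .
$$
Since $\rho$, $m$ and $2\eta^*$ are the moments of $\chi$ of orders $0$, $1$ and $2$, we have
$$
|\rho_1-\rho_2|\le\|\chi_1-\chi_2\|_{L^1},\qquad
|m_1-m_2|^2\le2\big(\eta^*(U_1)+\eta^*(U_2)\big)\|\chi_1-\chi_2\|_{L^1}.
$$
Hence $M(|U^h(t_n)-U(t_n)|)\to0$ uniformly for $0\le h\le R_n$, and so
$$
M\big(|U(t_n)-A_{R_n}U(t_n)|\big)\to0 .
$$
As $(1+t_n)/R_n\to0$, Lemma~\ref{L:2.2}(iv) gives \eqref{e4.6}.
\end{proof}

To pass from \eqref{e4.6} to the energy, we must exclude concentration. We first note that, by convexity and translation invariance, the functions
$$
R\mapsto R\,M(e(A_RU_0)),\qquad R\mapsto R\,N_1(e(A_RU_0))
$$
are subadditive. They are also bounded by $CR$. By Fekete's lemma, $M(e(A_RU_0))$ and $N_1(e(A_RU_0))$ converge as $R\to\infty$. Both are nonincreasing along $R=2^n$.

\begin{lemma}\label{L:4.3}
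For every $M\in\MM$,
\begin{equation}\label{e4.9}
\lim_{t\to\infty}M\big(e(U(t))\big)=\lim_{R\to\infty}M\big(e(A_RU_0)\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$. By Jensen's inequality, $M(e(U(t)))\ge M(e(A_RU(t)))$. The values of $A_RU(t)$ and $A_RU_0$ lie in a compact convex subset of $\{\rho>0\}$ that is independent of $R$, and $e$ is Lipschitz on this set. Letting $R\to\infty$ and using Lemma~\ref{L:2.2}(iv), we get the inequality $\ge$ in \eqref{e4.9}.

For the converse, let $\delta>0$ and choose $t_0$ with $D(t_0)\le\delta$. Let $\KK\subset\{\rho>0\}$ be a compact convex set containing the values of $U_0$, and hence those of every $A_RU_0$. Take $K\ge1$ such that $|u|+r\le K$ both on a fixed neighborhood of $\KK$ and for the solution at time $t_0$. Choose an even function $\psi\in C^2(\R)$ with
$$
0\le\psi''\le1,\qquad \psi=0\text{ on }[-K,K],\qquad \psi''(s)=1\text{ for }|s|\ge2K .
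$$
Then $\eta^\psi\ge0$ and $\eta^\psi(U(t_0))=0$. By Lemma~\ref{L:2.2}(iii),
\begin{equation}\label{e4.10}
M\big(\eta^\psi(U(t))\big)\le2\delta\qquad\text{for all }t\ge t_0 .
\end{equation}

We claim that, for every state $U$ and every $U'\in\KK$,
\begin{equation}\label{e4.11}
e(U)\le e(U')+C_K|U-U'|+C\eta^\psi(U),
\end{equation}
where $C$ does not depend on $K$. If $|u|+r\le8K$, this holds because $\nabla e$ is bounded on the convex set $\{|m|\le8K\rho,\ r\le8K\}$. If $|u|+r>8K$, we restrict the integral in \eqref{e2.3} to those $z$ with $|z|\ge1/2$ and $zu\ge0$. There $|u+rz|\ge(|u|+r)/2>4K$, so $\eta^\psi(U)\ge c\rho(|u|+r)^2\ge c\,\eta^*(U)$. In this case also $|U-U'|\ge c$. Since $e\le C(1+\eta^*)$, the claim follows.

We apply \eqref{e4.11} with $U=U(t_n,x)$ and $U'=A_{R_n}U_0(x)$. By \eqref{e4.6} and \eqref{e4.10},
$$
\limsup_{n\to\infty}M\big(e(U(t_n))\big)\le\lim_{R\to\infty}M\big(e(A_RU_0)\big)+2C\delta .
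$$
Since $\delta$ is arbitrary and $M(e(U(t)))$ is nonincreasing, \eqref{e4.9} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1.1}]
Existence and uniqueness are given by Proposition~\ref{P:2.1} and Lemma~\ref{L:2.1}. The functions
$$
M\mapsto M\big(e(U(t))\big),\qquad M\mapsto M\big(e(A_{2^n}U_0)\big)
$$
are continuous on the compact set $\MM$. They decrease in $t$ and in $n$, respectively, and by Lemma~\ref{L:4.3} they have the same pointwise limit. When continuous functions on a compact set decrease to a limit, their maxima converge to the maximum of that limit. In view of \eqref{e2.6}, this proves \eqref{e1.4}. Finally, $e(U)$ is comparable to $|U-\bar U|^2$ on $\KK$, so the right side of \eqref{e1.4} vanishes if and only if \eqref{e1.6} holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMT} F.~Ancona, E.~Marconi and L.~Talamini, \emph{Liouville type theorem and kinetic formulation for $2\times2$ systems of conservation laws}, arXiv:2502.12840.

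\bibitem{AKM} S.~N.~Antontsev, A.~V.~Kazhikhov and V.~N.~Monakhov, \emph{Boundary Value Problems in Mechanics of Nonhomogeneous Fluids}, North-Holland, Amsterdam, 1990.

\bibitem{CF} G.-Q.~Chen and H.~Frid, \emph{Decay of entropy solutions of nonlinear conservation laws}, Arch. Ration. Mech. Anal. \textbf{146} (1999), 95--127.

\bibitem{CPe} G.-Q.~Chen and M.~Perepelitsa, \emph{Vanishing viscosity limit of the Navier--Stokes equations to the Euler equations for compressible fluid flow}, Comm. Pure Appl. Math. \textbf{63} (2010), 1469--1504.

\bibitem{CPt} G.-Q.~Chen and B.~Perthame, \emph{Large-time behavior of periodic entropy solutions to anisotropic degenerate parabolic-hyperbolic equations}, Proc. Amer. Math. Soc. \textbf{137} (2009), 3003--3011.

\bibitem{Fr} H.~Frid, \emph{Decay of almost periodic solutions of conservation laws}, Arch. Ration. Mech. Anal. \textbf{161} (2002), 43--64.

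\bibitem{FL} H.~Frid and Y.~Li, \emph{Asymptotic decay of Besicovitch almost periodic entropy solutions to anisotropic degenerate parabolic-hyperbolic equations}, arXiv preprint, 2018.

\bibitem{Gd} W.~Golding, \emph{Unconditional regularity and trace results for the isentropic Euler equations with $\gamma=3$}, arXiv:2207.05821.

\bibitem{Go} F.~Golse, \emph{Nonlinear regularizing effect for hyperbolic partial differential equations}, in: XVIth International Congress on Mathematical Physics, World Scientific, 2010.

\bibitem{GP} F.~Golse and B.~Perthame, \emph{Optimal regularizing effect for scalar conservation laws}, Rev. Mat. Iberoam. \textbf{29} (2013), 1477--1504.

\bibitem{Ka} Ya.~I.~Kanel', \emph{On a model system of equations of one-dimensional gas motion}, Differ. Uravn. \textbf{4} (1968), 721--734.

\bibitem{KS} A.~V.~Kazhikhov and V.~V.~Shelukhin, \emph{Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas}, J. Appl. Math. Mech. \textbf{41} (1977), 273--282.

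\bibitem{LL} J.~Li and Z.~Liang, \emph{Some uniform estimates and large-time behavior of solutions to one-dimensional compressible Navier--Stokes system in unbounded domains with large data}, Arch. Ration. Mech. Anal. \textbf{220} (2016), 1195--1208.

\bibitem{LPT} P.-L.~Lions, B.~Perthame and E.~Tadmor, \emph{Kinetic formulation of the isentropic gas dynamics and $p$-systems}, Comm. Math. Phys. \textbf{163} (1994), 415--431.

\bibitem{Pa} E.~Yu.~Panov, \emph{On the Cauchy problem for scalar conservation laws in the class of Besicovitch almost periodic functions: global well-posedness and decay property}, J. Hyperbolic Differ. Equ. \textbf{13} (2016), 633--659.

\bibitem{Ta1} L.~Talamini, \emph{Strong time regularity and decay of $L^\infty$ solutions to $2\times2$ systems of conservation laws}, arXiv:2507.18427.

\bibitem{Ta2} L.~Talamini, \emph{Strong traces for solutions of $2\times2$ nonlinear hyperbolic systems}, arXiv:2606.23497.

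\bibitem{Wa} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
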